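\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,lmodern,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Ag}{\mathcal{A}_g}
\newcommand{\Hg}{\mathcal{H}_g}
\newcommand{\gH}{\mathbf{H}}
\newcommand{\gN}{\mathbf{N}}
\newcommand{\gSp}{\mathbf{Sp}_{2g}}
\newcommand{\gGSp}{\mathbf{GSp}_{2g}}
\newcommand{\gPGSp}{\mathbf{PGSp}_{2g}}
\newcommand{\Qalg}{\overline{\bQ}}
\newcommand{\Fpalg}{\overline{\bF}_p}
\newcommand{\Qpur}{\bQ_p^{\mathrm{ur}}}
\newcommand{\Zpb}{\breve{\bZ}_p}
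\newcommand{\Qpb}{\breve{\bQ}_p}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\defterm}[1]{\textbf{#1}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{setup}[lemma]{Set-up}
\newtheorem{conjecture}[lemma]{Conjecture}

\title[Hecke translates of an arbitrary subvariety]{Unlikely intersections with Hecke translates of an arbitrary subvariety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a complete Hodge generic curve in $\Ag$ and let $W$ be any subvariety of codimension at least~$2$, both defined over $\Qalg$. The Zilber--Pink conjecture predicts that $V$ meets the union of the Hecke translates of $W$ in a finite set, unless it lies in one of them. We prove this for translates of degree prime to $p$, for a positive density of primes $p$, provided that the isogeny class of $V$ is moved by enough powers of a Galois automorphism. For $g \geq 5$ this gives a finiteness theorem for abelian varieties in a family which are isogenous to Jacobians.

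We also treat intersections between a curve in $\Ag \times \Ag$ and Hecke correspondences of all degrees, without Orr's asymmetry hypothesis. If the two families have no common degeneration, then finiteness follows from a condition on the reduction of the curve at a single large prime.

The proofs use neither heights nor point counting. We bound the ramification of unlikely intersections at $p$, then apply the Ax--Schanuel theorem to tuples of Frobenius conjugates.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Zilber--Pink conjecture, which Pink formulated as follows. We call a subvariety \defterm{Hodge generic} if it lies in no proper special subvariety.

\begin{conjecture}[{\cite[Conjecture~1.3]{Pink}}] \label{conj:pink}
Let $Z$ be a Hodge generic irreducible subvariety of a Shimura variety. The points of $Z$ which lie on a special subvariety of codimension larger than $\dim Z$ are not Zariski dense in $Z$.
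\end{conjecture}

Orr \cite{Orr21} studied this conjecture for a curve and the Hecke translates of one special subvariety. His principal example was the family of Hecke correspondences in $\Ag \times \Ag$, where $\Ag$ is the moduli space of principally polarised abelian varieties of dimension $g$. We return to that example below, but first we allow the subvariety which is translated to be arbitrary. Throughout, $g \geq 2$.

For a closed subvariety $W \subset \Ag$, let $\Sigma(W)$ be the set of points whose abelian variety admits a polarised isogeny to one parametrised by $W$. This is the union of the Hecke translates of $W$. Let $\Sigma_p(W)$ be the subset obtained from isogenies of degree prime to $p$. Conjecture~\ref{conj:pink}, applied to subvarieties of $V \times W$, predicts the following.

\begin{conjecture} \label{conj:translates}
Let $V \subset \Ag$ be a Hodge generic irreducible curve and let $W \subset \Ag$ be a closed subvariety of codimension at least $2$. If no Hecke translate of $W$ contains $V$, then $V \cap \Sigma(W)$ is finite.
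\end{conjecture}

If $W$ is special, this is \cite[Conjecture~1.2]{Orr21} for $\Ag$. If $W$ is a point, it is a case of the Andr\'e--Pink conjecture. In general it is a question about a variety $V \times W$ whose dimension can be as large as $\dim \Ag - 1$, and the height bounds on which the Pila--Zannier strategy depends are not available.

\subsection{Main results}

Our first theorem places no restriction on the geometry of $W$.

\begin{theorem} \label{thm:translates}
Let $V \subset \Ag$ be a complete Hodge generic irreducible curve defined over $\Qalg$. Let $W \subset \Ag$ be a closed subvariety of codimension at least $2$, defined over a number field $K$. Suppose that no Hecke translate of $W$ contains $V$.
\begin{enumerate}[(i)]
\item There is an integer $d$ such that, for every sufficiently large prime $p$ and every embedding $\Qalg \to \Qalg_p$, all but finitely many points of $V \cap \Sigma_p(W)$ have degree at most $d$ over $\bQ_p$.
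\item Let $k$ be an integer with $k(\codim W - 1) \geq 2g^2+g$. Suppose that, for some $\sigma \in \Gal(\Qalg/K)$, none of $\sigma(V), \dotsc, \sigma^{k-1}(V)$ is contained in a Hecke translate of $V$. Then $V \cap \Sigma_p(W)$ is finite for all $p$ in a set of primes of positive density.
\end{enumerate}
\end{theorem}

In particular, (ii) gives finiteness for isogenies whose degrees are composed of any fixed finite set of primes. The closed Torelli locus has codimension $(g-2)(g-3)/2$, so for it we may take $k = 28$ whenever $g \geq 5$.

\begin{corollary} \label{cor:jacobians}
Let $g \geq 5$. Let $V \subset \Ag$ be a complete Hodge generic irreducible curve over $\Qalg$ which lies in no Hecke translate of the closed Torelli locus. Suppose that, for some $\sigma \in \Gal(\Qalg/\bQ)$, none of $\sigma(V), \dotsc, \sigma^{27}(V)$ lies in a Hecke translate of $V$.

Then, for a positive density of primes $p$, only finitely many of the abelian varieties parametrised by $V(\Qalg)$ admit a polarised isogeny of degree prime to $p$ to a Jacobian.
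\end{corollary}

Such curves exist for every $g \geq 5$, and can be found among linear sections of $\Ag$ (section~\ref{ssec:examples}).

Our second theorem concerns Hecke correspondences and allows isogenies of every degree. Call a point $(A,B)$ of $(\Ag \times \Ag)(\Fpalg)$ \defterm{exceptional} if $A$ is isogenous to $B$ and
\[ u(A) := \operatorname{rank} \{ \beta \in \End A : \beta^\dagger = -\beta \} \geq g(g+1)/2, \]
where $\dagger$ is the Rosati involution. If $\End A$ is commutative, then $u(A) = g$ and the point is not exceptional.

\begin{theorem} \label{thm:correspondences}
Let $\Sigma \subset \Ag \times \Ag$ be the union of all Hecke correspondences. Let $V \subset \Ag \times \Ag$ be a Hodge generic irreducible curve over $\Qalg$, whose closure in the product of the Baily--Borel compactifications does not meet the product of the two boundaries.

There is an integer $r$ such that, for every sufficiently large prime $p$ and every place $v$ of $\Qalg$ above $p$, all but finitely many points of $V \cap \Sigma$ reduce at $v$ to exceptional points defined over $\bF_{p^r}$.

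In particular $V \cap \Sigma$ is finite if, at one such place, the reduction of $V$ has no exceptional point over $\bF_{p^r}$.
\end{theorem}

These results do not settle the conjectures. Theorem~\ref{thm:translates} requires $V$ to be complete, it omits isogenies of degree divisible by $p$, and for curves defined over $\bQ$ only part~(i) applies. In Theorem~\ref{thm:correspondences} we expect a place without exceptional points to exist for every $V$, but we cannot prove this.

\subsection{Previous results}

Orr proved finiteness of $V \cap \Sigma$ in two situations. For curves over $\Qalg$, he assumed that the two projections have different degrees and considered only abelian varieties with endomorphism ring $\bZ$ \cite[Theorem~1.3]{Orr21}. This followed work of Habegger and Pila \cite{HP}. For curves which are not defined over an algebraically closed field of definition of their first projection, he treated isogenies of $b$-th-power-free degree \cite[Theorem~1.4]{Orr21}. The second result has since been extended widely \cite{BD,KT,Generic}, always under a transcendence hypothesis. Theorem~\ref{thm:translates}(ii) shows that a bounded number of Galois conjugates can take the place of a transcendental parameter.

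Over $\Qalg$, Conjecture~\ref{conj:translates} is known when $W$ is a point \cite{Orr15}, as is the Andr\'e--Pink--Zannier conjecture for $\Ag$ in all dimensions \cite{RY}. For special $W$, Daw and Orr \cite{DO} obtained results for curves with multiplicative degeneration. The Zilber--Pink conjecture was recently proved for curves in $\mathcal{A}_2$ by OpenAI \cite{OAI} and in $Y(1)^3$ by Papas \cite{Papas}. All of these results go through lower bounds for Galois orbits and point counting. We know of no earlier finiteness theorem over $\Qalg$ which applies to an arbitrary $W$.

Abelian varieties over $\Qalg$ which are isogenous to no Jacobian were shown to exist by Tsimerman \cite{Tsi}, following Chai and Oort \cite{CO}. Masser and Zannier \cite{MZ} showed that they form the majority when points of bounded degree are counted by height. Corollary~\ref{cor:jacobians} restricts the isogenies, but it is a finiteness statement for points of all degrees at once.

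Several ingredients of our method come from elsewhere. The separate treatment of ramified and unramified points follows the work of Coleman \cite{Col} and Buium \cite{Bui} on the Manin--Mumford conjecture, and the space of tuples in section~\ref{sec:frobenius} is a form of Buium's arithmetic jet space. Large residue degree is used to constrain $p$-adic periods by Lawrence and Venkatesh \cite{LV}. A point is compared with its Frobenius conjugate in \cite{OAI}, where the purpose is a height bound. The auxiliary polynomial in section~\ref{sec:correspondences} is in the tradition of Stepanov's method and of \cite{CZ}, and we control its growth by Dwork's argument \cite{Katz}.

\subsection{Outline of paper}

Section~\ref{sec:definitions} fixes notation. Section~\ref{sec:transcendence} draws the consequences of the Ax--Schanuel theorem which we need. In section~\ref{sec:frobenius} we show that infinitely many unlikely intersections with bounded ramification give rise to a formal arc of tuples of Frobenius conjugates. Sections \ref{sec:translates} and~\ref{sec:correspondences} each bound ramification, by different arguments, and deduce Theorems \ref{thm:translates} and~\ref{thm:correspondences} respectively.

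\section{Definitions and notation} \label{sec:definitions}

We write $c = \dim \Ag = g(g+1)/2$ and $\delta = \dim \gSp = 2g^2+g$. The Siegel space $\Hg$ is an open subset of the Lagrangian Grassmannian $\check X$.

\subsection{Hecke translates}

An isogeny $\alpha \colon (A,\lambda) \to (B,\mu)$ is \defterm{polarised} if $\alpha^*\mu$ is a multiple of $\lambda$. Its dual is then a polarised isogeny of the same degree in the other direction. For $\gamma \in \gGSp(\bQ)_+$, the \defterm{Hecke correspondence} $T_\gamma \subset \Ag \times \Ag$ is the image of the graph of $\gamma$. These correspondences are finite over both factors and defined over $\bQ$, and their union is the set of pairs related by a polarised isogeny \cite[Lemmas 4.2 and~4.3]{Orr21}. A \defterm{Hecke translate} of $W \subset \Ag$ is the second projection of $T_\gamma \cap (W \times \Ag)$.

A \defterm{pre-weakly special subset} of $\Hg^n$ is an orbit $\gN(\bR)^+ \tau$, where $\tau$ belongs to a sub-Shimura datum with group $\gH$ and $\gN$ is a connected normal $\bQ$-subgroup of $\gH^{\mathrm{der}}$. The stabiliser of $\tau$ in $\gN(\bR)^+$ is a maximal compact subgroup.

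Galois conjugates of special subvarieties are special (see \cite{OrrConj}), so conjugation preserves Hodge genericity. By Andr\'e's theorem \cite[Theorem~1]{And}, the monodromy of a Hodge generic curve in $\Ag$ is Zariski dense in $\gSp$. Likewise, that of a Hodge generic curve in $\Ag \times \Ag$ with non-constant projections is Zariski dense in $\gSp \times \gSp$.

\subsection{Arcs and periods}

Let $M$ be the moduli scheme over $\bZ[1/3]$ of principally polarised abelian varieties of dimension $g$ with level $3$ structure. It is smooth, and finite over $\Ag$. Let $H$ be the first de Rham cohomology of the universal family, with its symplectic form, Hodge subbundle $F$ and Gauss--Manin connection. We write $H(A)$ and $F(A)$ for the corresponding objects attached to an abelian scheme $A$.

An \defterm{arc} is a morphism $x \colon \Spec \bC[[t]] \to M$. It is Hodge generic if its Zariski closure is. A \defterm{frame} for $x$ is a horizontal trivialisation of $x^*H$ which respects the symplectic form up to a scalar. In a frame, $x^*F$ becomes a point $z(x) \in \check X(\bC[[t]])$, the \defterm{period} of $x$. Up to an element of $\gGSp(\bC)$, the period is a lift of $x$ to $\Hg$. In particular, it is constant only if $x$ is.

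Two arcs $x$, $y$ are \defterm{linked} if $(x,y)$ maps into a Hecke correspondence. This is an equivalence relation.

Whenever an embedding $\Qalg \to \Qalg_p$ has been chosen, we fix a compatible isomorphism $\bC \cong \bC_p$. We can then speak of arcs over $\bC_p$.

\subsection{Local fields}

Let $\Qpb$ be the completion of $\Qpur$, with ring of integers $\Zpb$. Given $e \geq 1$ and a prime $p > \max(3,e+1)$, choose $\varpi$ with $\varpi^e = p$ and put $L_e = \Qpur(\varpi)$. Let $w$ be the automorphism of $L_e$ which fixes $\varpi$ and acts by Frobenius on $\Qpur$. If $e = n!$, then every extension of $\Qpur$ of degree at most $n$ is tame, hence contained in $L_e$.

A point of $M$ or $M \times M$ over a subfield of $\Qalg_p$ is \defterm{integral} if it extends to the ring of integers, that is, if the abelian varieties have good reduction.

\subsection{Set-up}

Both main theorems are reduced to the following situation.

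\begin{setup} \label{setup}
Let $Z \subset (M \times M)_\bQ$ be a reduced closed subscheme such that:
\begin{enumerate}[(a)]
\item $\dim Z < c$;
\item the first projection of $Z_\bC$ lies in a finite union of Hodge generic curves;
\item no curve in $Z_\bC$ maps into a Hecke correspondence.
\end{enumerate}
\end{setup}

If $(x,y)$ is an arc in $Z$ and $x$ is non-constant, then $x$ is Hodge generic by (b) and is not linked to $y$ by (c).

\section{Functional transcendence} \label{sec:transcendence}

\subsection{Arcs whose periods differ by a common matrix}

We use the Ax--Schanuel theorem of Mok, Pila and Tsimerman in the following form. It is obtained by applying \cite[Theorem~1.1]{MPT} to the Shimura variety uniformised by $X'$.

\begin{theorem} \label{thm:mpt}
Let $U$ be an irreducible analytic germ in $\Hg^n$, and let $X'$ be a pre-weakly special subset of minimal dimension containing $U$. The Zariski closure in $\check X^n \times M_\bC^n$ of the graph of the uniformisation map over $U$ has dimension at least $\dim U + \dim X'$.
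\end{theorem}

\begin{proposition} \label{prop:arcs}
Let $x_1, \dotsc, x_k, y_1, \dotsc, y_k$ be arcs with frames. Suppose that each $x_i$ is non-constant and Hodge generic, and is linked neither to any $x_j$ with $j \neq i$ nor to any $y_j$.

Let $I \subset \gPGSp$ be a complex subvariety. Suppose that some point $\gamma$ of $I$, over an algebraic closure of $\bC((t))$, satisfies $z(x_i) = \gamma z(y_i)$ for all $i$. Then
\[ \trdeg_\bC \bC(x_1, \dotsc, x_k, y_1, \dotsc, y_k) \geq 1 + kc - \dim I. \]
\end{proposition}

\begin{proof}
Lift the arcs to a formal arc $z$ in $\Hg^{2k}$. The analytic germs at $z(0)$ which vanish on $z$ form a non-maximal prime ideal, which defines an irreducible germ $U$ of positive dimension. The graph over $U$ has the same Zariski closure as $(z,x,y)$. Let $X' = \gN(\bR)^+\tau$ be as in Theorem~\ref{thm:mpt}, with $\gN$ normal in $\gH^{\mathrm{der}}$. Then
\begin{equation} \label{eq:as}
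\trdeg_\bC \bC(x,y,z(x),z(y)) \geq 1 + \dim X'.
\end{equation}

Consider the copy of $\gSp$ which corresponds to $x_i$. Since $x_i$ is Hodge generic, $\gH^{\mathrm{der}}$ surjects onto it. The image of $\gN$ is normal, and it is non-trivial because $x_i$ is non-constant. Hence some $\bQ$-simple factor $\gN_i$ of $\gN$ maps isomorphically onto this copy.

Suppose that $\gN_i$ has non-trivial image in a second copy of $\gSp$. Then it maps isomorphically onto that copy too. The other simple factors of $\gN$ commute with $\gN_i$, so they have trivial image in both copies. The image of $\gN$ in the product of the two copies is therefore the graph of a $\bQ$-automorphism of $\gSp$, that is, of conjugation by some $\eta \in \gGSp(\bQ)$. The projection of $X'$ to $\Hg^2$ is an orbit of this graph with maximal compact stabilisers, and it is a complex submanifold. It follows that $\eta \in \gGSp(\bQ)_+$ and that the projection is the graph of $\eta$. Thus $x_i$ is linked to another of the arcs, contrary to hypothesis.

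So $\gN$ contains each of the first $k$ copies of $\gSp$, and $X' = \Hg^k \times X''$. The Zariski closure of $X''$ in $\check X^k$ has the same dimension as $X''$, which gives $\trdeg_\bC \bC(z(y)) \leq \dim X''$. The periods $z(x)$ are determined by $z(y)$ and $\gamma$. Hence the left side of \eqref{eq:as} is at most
\[ \trdeg_\bC \bC(x,y) + \dim X'' + \dim I, \]
while the right side is $1 + kc + \dim X''$.
\end{proof}

\subsection{Finiteness of links}

\begin{lemma} \label{lem:links}
Let $V_1, V_2 \subset \Ag$ be Hodge generic irreducible curves, and let $Y_i$ be an irreducible component of the preimage of $V_i$ in $\Hg$.
\begin{enumerate}[(i)]
\item The stabiliser $\Lambda$ of $Y_1$ in $\gSp(\bR)$ is discrete.
\item Only finitely many irreducible curves in $V_1 \times V_2$ lie in a Hecke correspondence.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma_1$ be the intersection of $\Lambda$ with the principal congruence subgroup of level $3$. It is Zariski dense in $\gSp$, so the Lie algebra of the closed subgroup $\Lambda$ is an ideal. This ideal is proper because $Y_1 \neq \Hg$. This proves (i).

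Hence $\Lambda$ acts properly discontinuously on the normalisation of $Y_1$, which is a hyperbolic Riemann surface. The quotient by $\Gamma_1$ is an algebraic curve, so it has finite area. Therefore $[\Lambda : \Gamma_1]$ is finite.

If a Hecke correspondence contains a curve in $V_1 \times V_2$, then by lifting this curve we can write the correspondence as $T_\gamma$ with $\gamma Y_1 = Y_2$. Up to real scalars, such elements $\gamma$ lie in a single left coset of $\Lambda$, hence in finitely many left cosets of $\Gamma_1$. So finitely many correspondences occur, and each meets $V_1 \times V_2$ in dimension at most one.
\end{proof}

\begin{corollary} \label{cor:links}
In Set-up~\ref{setup}, let $Z_1$ be the finite union of curves given by (b). There is an integer $m$ such that every arc is linked to at most $m$ non-constant arcs in $Z_1$.
\end{corollary}

\begin{proof}
Any two such arcs $x$, $x'$ are linked to each other. By Lemma~\ref{lem:links}(ii), $(x,x')$ lies on one of finitely many curves in $Z_1 \times Z_1$, each finite over the first factor. This bounds the number of $x'$ for a given $x$.
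\end{proof}

\section{Frobenius conjugates} \label{sec:frobenius}

An abelian variety over $L_e$ and its conjugates under $w$ have isogenous reductions, so their Hodge filtrations can be viewed in a single vector space. An isogeny has to respect all of these filtrations. Each conjugate imposes $c$ further conditions on one matrix, but supplies only $\dim Z$ further parameters. In this section we make that count rigorous.

\subsection{From points to arcs}

\begin{proposition} \label{prop:frobenius}
Let $e, k \geq 1$ and $p > \max(3,e+1)$. Let $\Xi$ be an infinite set of integral points of $(M \times M)(L_e)$, with pairwise distinct first coordinates, each lying above a Hecke correspondence. For $s \in \Xi$, put
\[ \tilde s = (s, w(s), \dotsc, w^{k-1}(s)). \]
Then there are arcs $x_i$, $y_i$ over $\bC_p$, for $0 \leq i < k$, with frames, such that:
\begin{enumerate}[(a)]
\item each $x_i$ is non-constant;
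\item at $t = 0$, the tuple $(x_i,y_i)_i$ is equal to $\tilde s$ for some $s \in \Xi$;
\item $(x_i,y_i)_i$ lies in the Zariski closure of $\{ \tilde s : s \in \Xi \}$ in $(M \times M)^k_{\bC_p}$;
\item $z(x_i) = \gamma z(y_i)$ for all $i$, for a single point $\gamma$ of $\gPGSp$ over an algebraic closure of $\bC_p((t))$.
\end{enumerate}
\end{proposition}

\begin{proof}
After shrinking $\Xi$, we may assume that its points extend to integral points of one affine open $U \subset (M \times M)_{\bZ_p}$. Put $O = \bZ_p[\varpi]$. Let $J$ be the dilatation of $U^k_O$ along the smooth closed subscheme
\[ \{ (u, \Fr(u), \dotsc, \Fr^{k-1}(u)) \} \subset U_{\bF_p}^k, \]
where $\Fr$ is the absolute Frobenius. Thus $J$ is affine and smooth over $O$, and it is universal among flat $O$-schemes over $U_O^k$ whose special fibre maps into this subscheme \cite[section~3.2]{BLR}. In particular, every $\tilde s$ is an integral point of $J$.

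Let $R$ be the $p$-adic completion of $\cO(J)$. It carries abelian schemes $A_i$, $B_i$ for $0 \leq i < k$. Modulo $\varpi$ we have $A_i = A_0^{(p^i)}$ and $B_i = B_0^{(p^i)}$. Since $e < p-1$, the ideal $\varpi R$ has topologically nilpotent divided powers. So de Rham cohomology over $R$ is the crystalline cohomology of the reduction modulo $\varpi$, compatibly with connections and base change \cite[section~7]{BO78}. The relative Frobenius morphisms therefore induce horizontal maps
\[ \tau_i \colon H(A_i) \to H(A_0), \qquad \tau_i' \colon H(B_i) \to H(B_0), \]
which are symplectic similitudes after inverting $p$.

Let $s \in \Xi$, and let $\alpha$ be a polarised isogeny from the first abelian variety at $s$ to the second. Inertia acts trivially on $\ell$-adic Tate modules, so $\alpha$ is defined over $L_e$, and it extends to the ring of integers. If $\bar\alpha$ is its reduction, then $w^i(\alpha)$ reduces to $\bar\alpha^{(p^i)}$. Relative Frobenius commutes with homomorphisms, so at $\tilde s$ we have $\alpha^* \circ \tau_i' = \tau_i \circ w^i(\alpha)^*$. Each $w^i(\alpha)^*$ preserves Hodge filtrations. Hence the similitude $f = \alpha^*$ satisfies
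\begin{equation} \label{eq:filtrations}
f \bigl( \tau_i' F(B_i) \bigr) = \tau_i F(A_i) \qquad (0 \leq i < k).
\end{equation}

The affinoid algebra $R' = R \mathbin{\hat\otimes}_O \bC_p$ is Noetherian. The similitudes $f \colon H(B_0) \to H(A_0)$ which satisfy \eqref{eq:filtrations} form a scheme of finite type over $\Spec R'$. Its image $\Theta$ is constructible and contains every $\tilde s$. Let $Y$ be an irreducible component of positive dimension of the closure of these points in $\Spec R'$. The points $\tilde s$ which lie in $Y$ are dense in $Y$, so $\Theta$ contains a smooth dense open subset $Y^\circ$ of $Y$.

For each $i$, the moduli map of $A_i$ takes distinct values at the points $\tilde s$, so it is non-constant on $Y$. As we are in characteristic zero, we may shrink $Y^\circ$ so that the differential of each of these maps vanishes nowhere. Choose $\tilde s \in Y^\circ$, a tangent vector at $\tilde s$ which lies in the kernel of none of these differentials, and a morphism $\Spec \bC_p[[t]] \to Y^\circ$ with this tangent vector. The resulting arcs satisfy (a), (b) and (c).

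Choose frames for $x_0$ and $y_0$, and transport them to $x_i$ and $y_i$ by $\tau_i$ and $\tau_i'$. The generic point of $\Spec \bC_p[[t]]$ maps into $\Theta$, which gives (d).
\end{proof}

\subsection{Bounded residue degree}

\begin{proposition} \label{prop:residue}
In Set-up~\ref{setup}, there is an integer $r \geq 1$ with the following property. Let $e \geq 1$ and $p > \max(3,e+1)$. Among the first coordinates of the integral points of $Z(L_e)$ which lie above a Hecke correspondence, all but finitely many are fixed by $w^r$.
\end{proposition}

\begin{proof}
Let $m$ be as in Corollary~\ref{cor:links}, and put $k = (4m+1)\delta$ and $r = k!$. If the statement fails, there are infinitely many such first coordinates $x$ for which $x, w(x), \dotsc, w^{k-1}(x)$ are distinct. Choose one point above each, and apply Proposition~\ref{prop:frobenius}. The arcs $(x_i,y_i)$ lie in $Z$, because $Z$ is defined over $\bQ$. The $x_i$ are non-constant and pairwise distinct.

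Form a graph on $\{0, \dotsc, k-1\}$ by joining distinct $i$ and $j$ whenever $x_i$ is linked to $x_j$ or to $y_j$. It has at most $2mk$ edges. By Tur\'an's theorem, it has an independent set of size $k/(4m+1) = \delta$. Since $x_i$ is never linked to $y_i$, Proposition~\ref{prop:arcs} applies to the arcs indexed by this set, with $I = \gPGSp$. We get
\[ \delta \dim Z \geq 1 + \delta c - \delta, \]
which contradicts $\dim Z < c$.
\end{proof}

\section{Zilber--Pink: translates of an arbitrary subvariety} \label{sec:translates}

\subsection{Bounded ramification for isogenies of degree prime to \texorpdfstring{$p$}{p}}

Hecke correspondences are solutions of a fixed system of differential equations. We use this to bound the multiplicities of their intersections with $Z$, first in characteristic zero and then modulo large primes.

\begin{proposition} \label{prop:ram-prime}
In Set-up~\ref{setup}, there is an integer $n$ such that the following holds for all large primes $p$. If $s \in Z(\Qalg_p)$ is integral and its two abelian varieties are related by a polarised isogeny of degree prime to $p$, then $[\Qpur(s) : \Qpur] \leq n$.
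\end{proposition}

\begin{proof}
We use twice the following remark. If $(\cO, \mathfrak m)$ is a Noetherian local ring and $\cO/\mathfrak m^{n+1}$ has length at most $n$, then $\mathfrak m^j = \mathfrak m^{j+1}$ for some $j \leq n$, and so $\cO$ itself has length at most $n$.

Let $\cZ$ be the closure of $Z$ in $M \times M$. Let $\cP$ be the scheme of pairs $\xi = ((x,y),f_0)$, where $(x,y) \in \cZ$ and $f_0 \colon H_y \to H_x$ is an invertible symplectic similitude which preserves $F$. It is of finite type over $\bZ[1/3]$.

Where $n!$ is invertible, Taylor's formula for the connection extends $f_0$ to a map $f$ over the $n$-th infinitesimal neighbourhood of $(x,y)$ in $M \times M$. Let $D_n(\xi)$ be the closed subscheme of this neighbourhood defined by the conditions that the point lies in $\cZ$ and that $f$ preserves $F$. The $D_n(\xi)$ are the fibres of a finite scheme over $\cP[1/n!]$. Hence
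\[ \cP_n = \{ \xi \in \cP[1/n!] : D_n(\xi) \text{ has length at most } n \} \]
is open. In characteristic zero, the $D_n(\xi)$ are the infinitesimal neighbourhoods of the closed point in a single formal scheme $D(\xi)$. By the remark, $\xi \in \cP_n$ if and only if $D(\xi)$ has length at most $n$.

We claim that $D(\xi)$ has finite length for each $\xi \in \cP(\bC)$. Otherwise it contains a non-constant arc $(x,y)$. Along this arc $f$ is horizontal and preserves $F$, so $z(x) = \gamma z(y)$ for a constant $\gamma$. In particular $x$ is non-constant. Proposition~\ref{prop:arcs}, with $k = 1$ and $I$ a point, gives $\dim Z \geq 1+c$, which is false.

The open sets $\cP_{n,\bQ}$ therefore increase with $n$ and cover $\cP_\bQ$. Fix $n$ such that $\cP_{n,\bQ} = \cP_\bQ$. Then $\cP_n$ contains $\cP_{\bF_p}$ for all large $p$, and we may assume that $p > n$.

Now let $s$ be as in the statement, with isogeny $\alpha$. Let $\bar s \in \cZ(\Fpalg)$ and $\bar\alpha$ be their reductions. In the formal completion of $(M \times M)_{\Zpb}$ at $\bar s$, let $T$ be the locus over which $\bar\alpha$ lifts. The kernel of $\bar\alpha$ is \'etale, so $T$ projects isomorphically onto the completion of the first factor and is formally smooth. Write $T \cap \cZ = \Spf \cO$. The point $s$ lies on this formal scheme.

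Over $T$, the lift of $\bar\alpha$ induces a horizontal invertible similitude which preserves $F$. Since $n < p$, this similitude is given by Taylor's formula on the $n$-th infinitesimal neighbourhood of $\bar s$ in $T \otimes \Fpalg$. So the $n$-th infinitesimal neighbourhood of $\bar s$ in $\Spf(\cO/p)$ is contained in $D_n(\bar s, \bar\alpha^*)$. By the remark, $\cO/p$ has length at most $n$. Thus $\cO$ is generated by $n$ elements as a $\Zpb$-module, and $s$ has degree at most $n$ over $\Qpb$, hence also over $\Qpur$.
\end{proof}

\subsection{Finiteness}

\begin{proof}[Proof of Theorem~\ref{thm:translates}]
Let $Z$ be the union of the $\Gal(\Qalg/\bQ)$-conjugates of the preimage of $V \times W$ in $M \times M$. It satisfies Set-up~\ref{setup}. Indeed $\dim Z = 1 + \dim W < c$, and a curve in $(V \times W) \cap T_\gamma$ would project onto $V$ and so place $V$ in a Hecke translate of $W$. It also follows that all points of $(V \times W) \cap T_\gamma$ are algebraic.

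Because $V$ is complete, the closure in $M$ of the preimage of its conjugates is proper over $\bZ_p$ for all large $p$. For such $p$, every point of $V(\Qalg_p)$ has potentially good reduction, and so does every isogenous abelian variety. Fix an embedding $\Qalg \to \Qalg_p$. For each point of $V \cap \Sigma_p(W)$, choose a point of $W$ related to it by a polarised isogeny of degree prime to $p$, and lift the pair to $Z$. Call the resulting set $\Xi$. By Proposition~\ref{prop:ram-prime}, if $p$ is large then $\Xi$ consists of integral points of $Z(L_e)$, where $e = n!$.

The fixed field of $w^r$ in $L_e$ has degree $er$ over $\bQ_p$. So Proposition~\ref{prop:residue} gives (i) with $d = er$.

For (ii), let $K'/\bQ$ be a finite Galois extension which contains $K$ and over which $V$ is defined. By the Chebotarev density theorem, a positive density of primes $p$ are unramified in $K'$ and lie below a prime with Frobenius element $\sigma|_{K'}$. Take such a $p$, large enough for the above, and an embedding $\Qalg \to \Qalg_p$ which induces that prime. Then $w$ acts on $K'$ as $\sigma$.

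Suppose that $\Xi$ is infinite, and apply Proposition~\ref{prop:frobenius}. By (c), the arc $x_i$ lies above $\sigma^i(V)$ and $y_i$ lies above $W$. Being non-constant, $x_i$ has dense image in $\sigma^i(V)$. Recall that Hecke correspondences are defined over $\bQ$. If $x_i$ were linked to $x_j$ with $i < j$, then $\sigma^{j-i}(V)$ would lie in a Hecke translate of $V$. If $x_i$ were linked to some $y_j$, then $\sigma^i(V)$, and hence $V$, would lie in a Hecke translate of $W$. Both are excluded, so Proposition~\ref{prop:arcs} gives
\[ k(1 + \dim W) \geq 1 + kc - \delta. \]
This says that $k(\codim W - 1) < \delta$, contrary to the choice of $k$.
\end{proof}

\subsection{Examples} \label{ssec:examples}

For curves with full monodromy, the hypothesis of Theorem~\ref{thm:translates}(ii) involves only the field of definition.

\begin{lemma} \label{lem:full}
Let $V_1, V_2 \subset \Ag$ be curves whose preimages $Y_1, Y_2 \subset \Hg$ are irreducible. Then they are Hodge generic, and $V_2$ lies in a Hecke translate of $V_1$ only if $V_1 = V_2$.
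\end{lemma}

\begin{proof}
The monodromy of each curve is Zariski dense, so they are Hodge generic. The group $\gSp(\bZ)$ is a maximal discrete subgroup of $\gSp(\bR)$ (see \cite{Bor}). It is therefore its own normaliser, and by Lemma~\ref{lem:links}(i) it is the full stabiliser of each $Y_i$. If $\gamma Y_1 = Y_2$, then $\gamma$ normalises $\gSp(\bZ)$, so $Y_2 = Y_1$.
\end{proof}

\begin{proposition}
For every $g \geq 5$, there are curves which satisfy the hypotheses of Corollary~\ref{cor:jacobians}.
\end{proposition}

\begin{proof}
By \cite{Tsi}, some point $x_0 \in \Ag(\Qalg)$ lies in no Hecke translate of the closed Torelli locus. Let $K = \bQ(x_0)$. Embed the Baily--Borel compactification over $K$ as a non-degenerate projective variety which contains no lines. Consider its sections by linear spaces of codimension $c-1$ through $x_0$.

The boundary has codimension $g$. So a general such section is an irreducible complete curve in $\Ag$, which contains $x_0$ and spans its linear space. Its preimage in $\Hg$ is irreducible: apply the Bertini theorem for fundamental groups \cite[Theorem~1.1]{FL} to the projection from $x_0$, on the locus over which $\Hg \to \Ag$ is a covering. By generic topological triviality, these properties hold on a dense open subset, defined over $K$, of the Grassmannian of such linear spaces.

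The Grassmannian is rational, so this open set has a point whose field of definition is a cyclic extension of $K$ of degree $28$. Let $V$ be the corresponding curve and let $\sigma$ lift a generator of the Galois group. The curves $V, \sigma(V), \dotsc, \sigma^{27}(V)$ are distinct, and Lemma~\ref{lem:full} applies to them.
\end{proof}

\section{Zilber--Pink: Hecke correspondences} \label{sec:correspondences}

Let $V$ be as in Theorem~\ref{thm:correspondences}. If one of its projections is constant, then $V \cap \Sigma$ is finite by \cite[Theorem~1.2]{Orr15}. We assume from now on that neither is. Let $Z$ be the union of the conjugates of the preimage of $V$ in $M \times M$. It satisfies Set-up~\ref{setup}.

For a suitable integer $N$, the normalisation of $Z$ extends to a smooth curve $\cC$ over $\bZ[1/N]$, which is finite over $M \times M$ and quasi-finite over the first factor. Let $A$ and $B$ be the two abelian schemes over $\cC$. We shall enlarge $N$ finitely many times.

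When $p$ divides the degree of an isogeny, its action on de Rham cohomology degenerates modulo $p$ and the proof of Proposition~\ref{prop:ram-prime} fails. Instead we construct a $p$-adic analytic function which vanishes to high order at all conjugates of a point of $V \cap \Sigma$, and compare its zeros with its growth.

\subsection{An auxiliary polynomial}

Cover $\cC$ by finitely many irreducible affine open sets $\Spec R$ on which there are an \'etale coordinate $t$ and symplectic bases of $H(A)$ and $H(B)$ whose first $g$ vectors span $F$. We work on one of these sets. A matrix $f \colon H(B) \to H(A)$ is horizontal if and only if
\[ df/dt = \Omega_A f - f \Omega_B, \]
for certain $\Omega_A, \Omega_B \in \mathfrak{sp}_{2g}(R)$. A similitude preserves $F$ if and only if it lies in the Siegel parabolic subgroup.

Let $\cS_D$ be the $\bQ$-vector space of functions on $\gGSp$ given by homogeneous polynomials of degree $D$ in the matrix entries. Let $\cS_{D,\bZ}$ be the lattice given by polynomials with integer coefficients. The differential equation defines an operator $\cD$ on $R \otimes \cS_D$ such that
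\[ (\cD P)(f) = \frac{d}{dt} P(f) \]
for every horizontal similitude $f$.

\begin{lemma} \label{lem:auxiliary}
There exist $D \geq 1$, a non-zero $\gSp \times \gSp$-subrepresentation $E \subset \cS_D$, a basis $Q_1, \dotsc, Q_\mu$ of $E \cap \cS_{D,\bZ}$, an element $P \in \sum_i R\,Q_i$ and a non-zero $\Delta \in R$ such that:
\begin{enumerate}[(a)]
\item $\cD^j P$ vanishes on the Siegel parabolic subgroup for $0 \leq j < 4D$;
\item $\Delta Q_i \in \sum_{0 \leq j < \mu} R \, \cD^j P$ for each $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa$ be the fraction field of $R$, and let $\cS_D'$ be the space of restrictions of $\cS_D$ to the parabolic subgroup. By considering Hilbert functions, $\dim \cS_D \gg D^\delta$ and $\dim \cS_D' \ll D^{\delta-c}$.

Let $E_j \subset \kappa \otimes \cS_D$ be the set of $P$ such that $P, \dotsc, \cD^{j-1}P$ vanish on the parabolic subgroup. By the Leibniz rule, $E_j$ is a $\kappa$-subspace and $\cD^j$ induces a $\kappa$-linear map $E_j \to \kappa \otimes \cS_D'$ with kernel $E_{j+1}$. So $E_{4D}$ has codimension $O(D^{\delta-c+1})$. Since $c \geq 2$, we can fix $D$ for which $E_{4D}$ contains a non-zero element $P$. After scaling, $P \in R \otimes \cS_{D,\bZ}$.

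The $\kappa$-span of all the $\cD^jP$ has a basis of the form $P, \dotsc, \cD^{\mu-1}P$. Over a dense open subset of a complex component of $\cC$, it defines a subbundle with connection. Its fibres are stable under monodromy, hence under $\gSp \times \gSp$. Now $\cS_D$ embeds in the coordinate ring of $\gSp$, so it is a sum of pairwise non-isomorphic absolutely irreducible representations. It therefore has finitely many subrepresentations, all defined over $\bQ$. It follows that the span is $\kappa \otimes E$ for one of them. Clearing denominators gives (b).
\end{proof}

After enlarging $N$, we may assume that $R/\Delta R$ is a finite $\bZ[1/N]$-module, generated by $b$ elements, say. Then $\Delta$ vanishes to order at most $b$ at each geometric point of each fibre of $\Spec R$ over $\bZ[1/N]$.

\subsection{Bounded ramification for all isogenies}

Let $p \nmid 6N$ and let $\bar s$ be an $\Fpalg$-point of $\Spec R$. Translate $t$ by an element of $\Zpb$ so that the formal completion at $\bar s$ is $\Spf \Zpb[[t]]$. Let $\varphi$ act by Frobenius on $\Qpb$ and by $t \mapsto t^p$. The crystalline Frobenius maps of $A$ and $B$ have matrices $\Phi_A$, $\Phi_B$ over $\Zpb[[t]]$, which are similitudes with multiplier $p$. In particular $p\Phi_B^{-1}$ has entries in $\Zpb[[t]]$. Horizontal sections of $H(A)$ and $H(B)$ converge on the open unit disc \cite[section~3]{Katz}.

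The next lemma is a standard case of the comparison of Berthelot and Ogus \cite{BO83}.

\begin{lemma} \label{lem:crystalline}
Let $s$ be a point of $\cC$ over the ring of integers $O$ of a finite extension of $\Qpb$, reducing to $\bar s$. Let $\alpha \colon A_s \to B_s$ be a polarised isogeny. Let $f(t)$ be the horizontal matrix over $\Qpb[[t]]$ whose value at $t = 0$ is the crystalline realisation $\bar\alpha^*$ of the reduction of $\alpha$. Then
\[ f = \Phi_A \, \varphi(f) \, \Phi_B^{-1} \quad \text{and} \quad f(t(s)) = \alpha^*. \]
\end{lemma}

\begin{proof}
The two sides of the first equation are horizontal and agree at $t = 0$.

For the second, choose $j$ with $t(s)^{p^j} \in pO$. Over $O/p$, the $j$-th Frobenius twists of $A_s$ and $B_s$ are constant, and by rigidity so is the twist of $\alpha$. Taylor's formula for the divided power ideal $pO$ shows that this twist of $\alpha$ is realised by the value of $\varphi^j(f)$ at $t(s)$. Since $\alpha$ commutes with relative Frobenius modulo $p$, the $j$-th iterate of the first equation gives $\alpha^* = f(t(s))$.
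\end{proof}

\begin{proposition} \label{prop:ram-all}
There is an integer $n$ such that the following holds for all large primes $p$. Every integral point $s \in \cC(\Qalg_p)$ which lies above a Hecke correspondence satisfies $[\Qpur(s) : \Qpur] \leq n$.
\end{proposition}

\begin{proof}
Work on an open set $\Spec R$ which contains the reduction of $s$, and use the notation above. Let $e$ be the degree of $s$, which is the degree of $t(s)$ over $\Qpb$. We may assume that $t(s) \neq 0$. Then $\rho = |t(s)| = p^{-\lambda}$ with $\lambda \geq 1/e$.

Write $|\cdot|_\theta$ for the Gauss norm of radius $\theta < 1$. With $f$ as in Lemma~\ref{lem:crystalline}, put
\[ \|f\|_\theta = \max_i |Q_i(f)|_\theta, \qquad G = P(f) \in \Qpb[[t]]. \]
The common zeros of the $Q_i$ form a proper subset of $\gGSp$ which is stable under translation, so there are none. Hence $\|f\|_\theta > 0$. Also $|G|_\theta \leq \|f\|_\theta$. We need three further estimates.

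Firstly, the function $X \mapsto Q_i(\Phi_A X \, p\Phi_B^{-1})$ lies both in $\Zpb[[t]] \otimes \cS_{D,\bZ}$ and in $\Zpb[[t]] \otimes E$. Because $E \cap \cS_{D,\bZ}$ is a direct summand of $\cS_{D,\bZ}$, this function is a $\Zpb[[t]]$-linear combination of $Q_1, \dotsc, Q_\mu$. Its value at $X = \varphi(f)$ is $p^D Q_i(f)$. Therefore
\begin{equation} \label{eq:growth}
\|f\|_{\rho^{1/p}} \leq p^D \|\varphi(f)\|_{\rho^{1/p}} = p^D \|f\|_\rho.
\end{equation}

Secondly, $(\cD^jP)(f)$ is the $j$-th derivative of $G$, so its norm at radius $\rho$ is at most $\rho^{-j}|G|_\rho$. Moreover $|\Delta|_\rho \geq \rho^b$. By Lemma~\ref{lem:auxiliary}(b),
\begin{equation} \label{eq:lower}
\|f\|_\rho \leq \rho^{-b-\mu} |G|_\rho.
\end{equation}
In particular $G \neq 0$.

Thirdly, $f(t(s)) = \alpha^*$ preserves $F$. By Lemma~\ref{lem:auxiliary}(a), $G$ vanishes to order at least $4D$ at $t(s)$. It has coefficients in $\Qpb$, so the same holds at all $e$ conjugates of $t(s)$. These have absolute value $\rho$, and so
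\begin{equation} \label{eq:zeros}
|G|_{\rho^{1/p}} \geq \rho^{-4De(1-1/p)} |G|_\rho.
\end{equation}

Combining \eqref{eq:growth}, \eqref{eq:lower} and \eqref{eq:zeros}, and taking logarithms, we get
\[ 4De(1-1/p)\lambda \leq D + (b+\mu)\lambda \leq (De + b + \mu)\lambda. \]
Since $4(1-1/p) \geq 2$, we conclude that $e \leq b+\mu$. Take for $n$ the largest of these bounds over the finitely many open sets.
\end{proof}

\subsection{Residue discs which are not exceptional}

\begin{proof}[Proof of Theorem~\ref{thm:correspondences}]
All points of $V \cap \Sigma$ are algebraic, because $V$ meets each Hecke correspondence in a finite set. The Baily--Borel compactification has a proper model over $\bZ$ \cite[Chapter~V]{FC}. For large $p$, the closure of $V$ in the square of this model misses the product of the boundaries in characteristic $p$. Isogenous abelian varieties have potentially good reduction at the same places, so every point of $V \cap \Sigma$ lifts to an integral point of $\cC(\Qalg_p)$, for an embedding which induces $v$.

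By Proposition~\ref{prop:ram-all}, these lifts are defined over $L_e$, where $e = n!$. The first projection $\cC \to M$ has fibres of bounded size. So Proposition~\ref{prop:residue} gives an integer $r$, independent of $p$, such that all but finitely many of the lifts reduce into the finite set $\cC(\bF_{p^r})$. It remains to prove that a point $\bar s$ which is the reduction of infinitely many of them is exceptional.

Certainly there is a polarised isogeny $\alpha_0 \colon A_{\bar s} \to B_{\bar s}$. Every other one has the form $\alpha_0\beta$, where $\beta \in \End(A_{\bar s}) \otimes \bQ$ and $\beta^\dagger\beta$ is a non-zero scalar. Choose horizontal frames for $H(A)$ and $H(B)$ on the residue disc of $\bar s$. In these frames, the crystalline realisations of all such isogenies lie, up to scalars, in the image $I \subset \gPGSp$ of
\[ \{ (\alpha_0\beta)^* : \beta \in \End(A_{\bar s}) \otimes \bC_p, \ \beta^\dagger\beta = 1 \}. \]
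This is a coset of an algebraic subgroup of dimension at most $u(A_{\bar s})$.

Our points lie in the closed disc $|t| \leq |\varpi|$. On this disc the two Hodge filtrations define points $z_A$, $z_B$ of $\check X$ over the Tate algebra $R' = \bC_p\langle t/\varpi \rangle$. The subset of $\Spec R'$ on which $z_A \in I z_B$ is constructible, and by Lemma~\ref{lem:crystalline} it is infinite. Since $R'$ is a principal ideal domain, this subset contains the generic point.

Hence the arc $(x,y)$ given by the injection $R' \to \bC_p[[t]]$ satisfies the hypotheses of Proposition~\ref{prop:arcs} with $k = 1$. It lies on the curve $Z$, so
\[ 1 \geq 1 + c - u(A_{\bar s}). \]
Thus $u(A_{\bar s}) \geq c$, and $\bar s$ is exceptional.
\end{proof}

\end{document}
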